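\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\F}{{\mathbb F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{On sumsets, spectral gaps and carries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $S$ be a set of residues modulo a prime $p$, and list its Fourier
coefficients $\lambda_1,\dots,\lambda_p$ in decreasing order of size.
Croot and Schoen showed that a steep enough drop from $|\lambda_k|$ to
$|\lambda_{k+1}|$, for some $k<\log p/\log 4$, forces $S+S$ to fill most
of $\F_p$.

We give a shorter proof. Theirs dilates the $k$ leading frequencies into
an interval by Dirichlet's theorem, finds a unique difference among the
resulting integers, and then shows that the error term in a Fourier
expansion is small at most points. Here a count of carries produces a
leading frequency that is not the midpoint of two others, and the
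Cauchy--Schwarz inequality then bounds $|S+S|$ directly. The bound is a
little stronger, and it holds for a wider range of $k$. The same count
also gives a short proof of their theorem on repeated sums.
\end{abstract}

\section{Introduction}

Fix a prime $p$ and a function $f:\F_p\to[0,1]$ with non-empty support
$S$. Write
$$
e(x)\ :=\ e^{2\pi i x/p},\qquad
\theta\ :=\ p^{-1}\sum_n f(n),\qquad
\hat f(a)\ :=\ \sum_n f(n)e(an).
$$
Enumerate $\F_p$ as $a_1,\dots,a_p$ in such a way that the numbers
$\lambda_i:=\hat f(a_i)$ satisfy
$$
\theta p\ =\ |\lambda_1|\ \geq\ |\lambda_2|\ \geq\ \cdots\ \geq\ |\lambda_p|.
$$
The convolution $(f*f)(n)=\sum_{x+y=n}f(x)f(y)$ is positive exactly on
$S+S$. Whenever we speak of a gap after $\lambda_k$, it is understood that
$k<p$ and $\lambda_k\neq0$.

Our main purpose is to give a short proof of the following.

\begin{theorem}\label{main}
Let $1\leq k<\log p/\log 3$, and assume that
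$|\lambda_{k+1}|\leq\gamma|\lambda_k|$. Then
$$
|\{n\in\F_p\ :\ (f*f)(n)>0\}|\ \geq\
\frac{p}{1+2\theta p^2\gamma^2|\lambda_k|^{-2}}.
$$
\end{theorem}

\noindent{\bf Remark.} The main theorem of Croot and Schoen
\cite[Theorem 1]{cs} is the lower bound
$p(1-2\theta p^2\gamma^2|\lambda_k|^{-2})$ for $k<\log p/\log 4$. It
follows from Theorem \ref{main}, because $1/(1+x)\geq1-x$ for $x\geq0$.
At the end of Section \ref{sec_main} we extend the range further, to
$k<1+2\log p/\log 3$.
\bigskip

The whole proof consists of Lemma \ref{midpoint} and the calculation that
opens Section \ref{sec_main}. We keep the idea from \cite{cs} of twisting
$f*f$ by a character, so that just one Fourier coefficient is a product
of two large factors. But we find the twist without Diophantine
approximation, and without first moving the frequencies into an interval.
Nor do we need Fourier inversion, a pointwise error term, or a count of
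the points where that term is large.

The method also applies to sums with more terms.

\begin{theorem}\label{repeated}
Let $t\geq3$ and
\begin{equation}\label{range}
1\ \leq\ k\ \leq\ \left(\frac{\log p}{4(\log 2k)^2}\right)^{t-1},
\end{equation}
and assume that $|\lambda_{k+1}|\leq\gamma|\lambda_k|$ for some
$\gamma<t^{-1}\theta^{2-t}(|\lambda_k|/p)^{t-1}$. Then the convolution of
$t$ copies of $f$ is positive at every point of $\F_p$.
\end{theorem}

\noindent{\bf Remark.} This contains \cite[Theorem 2]{cs}, where
(\ref{range}) is replaced by
$$
1\ \leq\ k\ <\ (\log p)^{t-1}(5t\log\log p)^{-2t+2}.
$$
Indeed, that range is empty for $p\leq13$. For $p\geq17$ we have
$\log\log p>1$, so any $k$ in it satisfies $2k<(\log p)^t$. Hence
$4(\log 2k)^2<(2t\log\log p)^2$, and (\ref{range}) follows.
\bigskip

Croot and Schoen conjectured that bounds of this kind persist for $k$ as
large as $p^{1/2}$. Our argument does not reach that range.

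\section{Some lemmas}

A non-empty subset of $\F_p$ is called \emph{balanced} if each of its
elements is the midpoint of two others. Our first lemma says that such a
set cannot be very small. The statement is known: it belongs to the study
of unique sums and differences begun by Straus \cite{straus}, and a
theorem of Browkin, Divi\v s and Schinzel \cite{bds} gives the better
bound $\log_2p+1$ for the size of a balanced set (see Nedev
\cite{nedev}). Looking at a maximum, as we do in the last step, is also a
standard device. It is usually combined with a determinant estimate, as in
\cite[Appendix B]{hy}. We combine it instead with a count of carries,
which we have not seen used for this purpose.

For $x\in\F_p$, let $[x]$ be the integer in $(-p/2,p/2]$ that represents
$x$.

\begin{lemma}\label{midpoint}
If $A\subseteq\F_p$ is non-empty and $3^{|A|}<p$, then there is an
$a\in A$ such that, for every $b\neq0$, at least one of $a+b$ and $a-b$
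lies outside $A$.
\end{lemma}

\noindent{\bf Proof of the lemma.} If not, choose for each $a\in A$ some
$b_a\neq0$ with $a\pm b_a\in A$. For $m\in\F_p$ and $a\in A$, the carry
$$
c_m(a)\ :=\ [m(a+b_a)]+[m(a-b_a)]-2[ma]
$$
is a multiple of $p$ of absolute value less than $2p$, so it is $-p$, $0$
or $p$. As $3^{|A|}<p$, we have $c_m=c_{m'}$ for some $m\neq m'$. In other
words, $u(x):=[mx]-[m'x]$ satisfies
$$
u(a+b_a)+u(a-b_a)\ =\ 2u(a)\qquad\text{for all }a\in A.
$$
But $u$ is one-to-one, since $u(x)\equiv(m-m')x\pmod p$, so this equation
fails at the element of $A$ where $u$ is largest.
\hfill$\blacksquare$
\bigskip

The remaining two lemmas are used only for Theorem \ref{repeated}. The
first replaces midpoints by longer averages.

\begin{lemma}\label{average}
Let $H\subseteq\F_p$ be non-empty. Assume that for each $h\in H$ there is
a relation
$$
\sum_{i=1}^s(h_i-h)\ =\ 0,\qquad 1\leq s\leq k,\qquad
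h_1,\dots,h_s\in H\setminus\{h\},
$$
in which the $h_i$ need not be distinct. Then $p\leq(2k)^{|H|}$.
\end{lemma}

\noindent{\bf Proof of the lemma.} Fix one relation for each $h$. The
carry $c_m(h):=\sum_i([mh_i]-[mh])$ is a multiple of $p$ of absolute value
less than $kp$, so it has fewer than $2k$ possible values. If
$p>(2k)^{|H|}$, then $c_m=c_{m'}$ for some $m\neq m'$, and the one-to-one
function $u(x):=[mx]-[m'x]$ satisfies $\sum_i(u(h_i)-u(h))=0$ for every
$h\in H$. This is impossible at the $h$ where $u$ is largest.
\hfill$\blacksquare$
\bigskip

The next lemma is a form of \cite[Lemma 3]{cs}, which refines work of
{\L}uczak and Schoen \cite{ls}. The use of a random sample comes from
there. A union bound takes the place of Chernoff's inequality, and small
sets need no separate treatment.

\begin{lemma}\label{few}
If $A,B\subseteq\F_p$ are non-empty and have at most $k$ elements each,
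then for some $d\in\F_p$,
$$
1\ \leq\ |B\cap(A-d)|\ \leq\ 1+\frac{2|B|(\log 2k)^2}{\log p}.
$$
\end{lemma}

\noindent{\bf Proof of the lemma.} For $a\in A$ and $b\in B$, put
$$
R(a,b)\ :=\ \{b'\in B\setminus\{b\}\ :\ a+b'-b\in A\},
$$
so that $B\cap(A-d)=\{b\}\cup R(a,b)$ when $d=a-b$. Let $\rho|B|$ be the
least size of a set $R(a,b)$. We must show that
$\rho\leq2(\log 2k)^2/\log p$, and we may assume that $\rho>0$.

Draw $r:=\lfloor2\rho^{-1}\log k\rfloor+1$ elements of $B$ uniformly and
independently. The probability that some $R(a,b)$ contains none of them is
at most $k^2\exp(-\rho r)<1$. So there is a set $H\subseteq B$ of size at
most $r$ that meets every $R(a,b)$.

Fix $h\in H$. From each $a\in A$ we can step to a point $a+(h'-h)\in A$
with $h'\in H\setminus\{h\}$. Repeating such steps, we find a cycle of
length at most $k$, and the steps along it sum to $0$. Thus Lemma
\ref{average} applies to $H$. Since $\rho\leq1$, it gives
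$$
\log p\ \leq\ r\log 2k\ \leq\ \rho^{-1}(2\log k+1)\log 2k\ \leq\
2\rho^{-1}(\log 2k)^2,
$$
as required.
\hfill$\blacksquare$

\section{Proof of Theorem \ref{main}}\label{sec_main}

Apply Lemma \ref{midpoint} to $A:=\{a_1,\dots,a_k\}$, and let $a$ be the
element it provides. The function
$$
W(n)\ :=\ \sum_{x+y=n}f(x)f(y)\,e(a(x-y))
$$
vanishes outside $S+S$, so by Cauchy--Schwarz and Parseval,
\begin{equation}\label{support}
|\hat W(0)|^2\ \leq\ |S+S|\sum_n|W(n)|^2\ =\
\frac{|S+S|}{p}\sum_b|\hat W(b)|^2.
\end{equation}
From the definition, $\hat W(b)=\hat f(b+a)\hat f(b-a)$. As $f$ is real,
this gives
$$
|\hat W(b)|\ =\ |\hat f(a+b)|\,|\hat f(a-b)|.
$$
For $b=0$, both factors are at least $|\lambda_k|$. For $b\neq0$, one of
them is at most $\gamma|\lambda_k|$, by the choice of $a$. Since
$\sum_b|\hat f(b)|^2=p\sum_nf(n)^2\leq\theta p^2$, it follows that
$$
\sum_{b\neq0}|\hat W(b)|^2\ \leq\
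\gamma^2|\lambda_k|^2\sum_b\left(|\hat f(a+b)|^2+|\hat f(a-b)|^2\right)
\ \leq\ 2\theta p^2\gamma^2|\lambda_k|^2.
$$
Now (\ref{support}) and $|\hat W(0)|^2\geq|\lambda_k|^4$ give
$p/|S+S|\leq1+2\theta p^2\gamma^2|\lambda_k|^{-2}$, which is the theorem.
\hfill$\blacksquare$
\bigskip

\noindent{\bf Remark.} For $a=0$ we have $W=f*f$, and (\ref{support}) is
the classical lower bound for a sumset in terms of additive energy. In
general, $W$ is a slice of the Wigner distribution of $f$.
\bigskip

\noindent{\bf Remark.} For odd $p$, Theorem \ref{main} holds whenever
$1\leq k<1+2\log p/\log 3$. If $\gamma\geq1$, then
$2\theta p^2\gamma^2|\lambda_k|^{-2}\geq2/\theta$, and the trivial bound
$|S+S|\geq|S|\geq\theta p$ is enough. If $\gamma<1$, then
$A=\{x:|\hat f(x)|\geq|\lambda_k|\}$, and so $0\in A=-A$. In the proof of
Lemma \ref{midpoint} we may then take $b_{-a}=b_a$. Because $[-x]=-[x]$,
every $c_m$ is an odd function on $A$. This leaves at most
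$3^{(k-1)/2}<p$ possibilities for $c_m$, and the rest of the proof is
unchanged. The corresponding threshold for unique differences in symmetric
sets is due to Do Duc and Schmidt \cite{ds}.

\section{Proof of Theorem \ref{repeated}}

The iteration and the Fourier estimate in this section follow \cite{cs}.
Put
$$
A\ :=\ B_0\ :=\ \{a_1,\dots,a_k\},\qquad d_0\ :=\ 0,\qquad
\eta\ :=\ 4(\log 2k)^2/\log p.
$$
For $i=1,\dots,t-1$, apply Lemma \ref{few} to $A$ and $B_{i-1}$, obtaining
$d_i$ and a non-empty set $B_i:=B_{i-1}\cap(A-d_i)$. Then
$$
|B_i|-1\ \leq\ \eta\,(|B_{i-1}|-1).
$$
Indeed, both sides vanish if $|B_{i-1}|=1$, and otherwise this follows
from the lemma and $|B_{i-1}|\leq2(|B_{i-1}|-1)$. By (\ref{range}), we get
$|B_{t-1}|-1\leq\eta^{t-1}(k-1)<1$. So there is exactly one $x\in\F_p$
for which all of $x+d_0,\dots,x+d_{t-1}$ lie in $A$.

Let $G$ be the convolution of the $t$ functions $n\mapsto e(d_in)f(n)$,
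where $0\leq i\leq t-1$. Then
$$
\hat G(b)\ =\ \prod_{i=0}^{t-1}\hat f(b+d_i),
$$
and in particular $|\hat G(x)|\geq|\lambda_k|^t$. For $b\neq x$, some
factor has size at most $\gamma|\lambda_k|$. Hence
$$
\sum_{b\neq x}|\hat G(b)|\ \leq\
\gamma|\lambda_k|\sum_{i=0}^{t-1}\sum_b\prod_{j\neq i}|\hat f(b+d_j)|
\ \leq\ t\gamma|\lambda_k|(\theta p)^{t-3}\theta p^2\ <\ |\lambda_k|^t.
$$
In the middle step we bounded $t-3$ factors by $\theta p$, and applied
Cauchy--Schwarz and Parseval to the other two. The last step is the
hypothesis on $\gamma$.

Thus $|\hat G(x)|$ exceeds the sum of all the other $|\hat G(b)|$, and
Fourier inversion shows that $G$ has no zeros. The convolution of $t$
copies of $f$ is at least $|G|$ at every point, so it is positive
everywhere.
\hfill$\blacksquare$

\end{document}
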